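\documentclass{llncs}
\usepackage{amsmath,amssymb,times}

\renewenvironment{proof}{\begin{trivlist}\item[\hspace{\labelsep}{\bf Proof.}]}{\hfill\rule{2mm}{2mm}\end{trivlist}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\mst}{\mathrm{MST}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}
\title{Nearly Logarithmic Lower Bounds for Random and Worst-Case Insertion in Metric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study insertion methods for the metric traveling salesperson problem. Such a method takes the $n$ points in some order and puts each one in the cheapest place of the current tour. Every order gives an $O(\log n)$ approximation. For a uniformly random order, the best lower bound has been $\Omega(\log\log n/\log\log\log n)$ since 1994. Our main result is a lower bound of $\Omega(\log n/(\log\log n)^2)$. Hence the approximation ratio of random insertion is $(\log n)^{1-o(1)}$. We also raise the lower bound for a worst-case order from $\Omega(\log n/\log\log n)$ to $\Omega(\log n/\log\log\log n)$. Both results rest on an embedding of a heavy star into a metric space with a light spanning tree. The embedding preserves insertion costs rather than distances.
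\end{abstract}

\section{Introduction}
Insertion is among the oldest ways to build a traveling salesperson tour. We start from a single point and add the others one at a time. Each new point is placed between two consecutive points of the tour, where it adds the least length. An insertion method is thus a rule for ordering the points. Rosenkrantz, Stearns and Lewis~\cite{RSL} proved that in a metric space every order gives a tour within a factor $\lceil\log_2 n\rceil+1$ of the optimum. They also proved that nearest insertion, which follows the order of Prim's algorithm, is within a factor of $2$.

This paper deals with two other orders. The first is a uniformly random order. This method, called random insertion, is a standard way to obtain an initial tour, and the order costs nothing to compute. The second is an order chosen by an adversary. It models a dispatcher who adds customers to a route as they call. To our knowledge, the lower bounds for both have not changed since the papers of Azar~\cite{Azar} and of Bafna, Kalyanasundaram and Pruhs~\cite{BKP}. For random insertion they leave an exponential gap, so it was open whether shuffling the points improves substantially on the logarithmic guarantee. We show that it does not.

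\subsection{Our results}
Let $\alg$ be the length of the tour built by insertion, and let $\opt$ be the length of an optimal tour. For every large $n$ we prove the following, under any rule for breaking ties.
\begin{itemize}
\item There is a metric space on $n$ points in which random insertion has
$$E(\alg)=\Omega\left(\frac{\log n}{(\log\log n)^2}\right)\opt .$$
The previous bound was $\Omega(\log\log n/\log\log\log n)$~\cite{Azar}.
\item There are a metric space on $n$ points and an order for which
$$\alg=\Omega\left(\frac{\log n}{\log\log\log n}\right)\opt .$$
In particular, the $\Omega(\log n/\log\log n)$ bound of~\cite{Azar,BKP} is not tight for general metric spaces.
\end{itemize}
Together with~\cite{RSL}, the first result determines the ratio of random insertion as $(\log n)^{1-o(1)}$. We do not determine either ratio up to a constant: factors of $(\log\log n)^2$ and $\log\log\log n$ remain. Also, the earlier lower bounds hold in the Euclidean plane, whereas our instances are not Euclidean.

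Our plan resembles one in the work of Azar and Vardi~\cite{AV} on scheduling colored packets. They first prove hardness in a star metric, where every point has a price of its own. They then move to a general metric space by an embedding that need not preserve distances. It only keeps the algorithm from paying less than the star prices, and relates the weight of the star to the minimum spanning tree (MST).

In~\cite{AV} the metric is given, and the star is obtained from Prim's algorithm and weighs as much as the MST. We go in the opposite direction, so we need a different embedding theorem. We start from a star $\rm S$ and construct a metric with two properties:
\begin{itemize}
\item Each point costs its star price in one designated edge of the tour, and at least that price in the competing edges.
\item The MST is lighter than $\rm S$ by a factor of $\Omega(q)$, for a parameter $q$.
\end{itemize}
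As a result, $q$ separate strands of the tour follow a single curve whose length grows slowly. An optimal tour pays for this curve only a constant number of times.

\subsection{Related work}
The closest papers are~\cite{Azar,BKP}. Both place points on rows of increasing density in the plane and make the tour sweep every row. We use a variant of this construction to supply the initial strands in Section~\ref{sec:worst}. Azar~\cite{Azar} obtains his bound for random insertion by replicating points, so that a random order is likely to imitate a bad one. We use replication as well. We can afford much less of it, so many points arrive out of order and we must confine their effect. For this we count sequences of points with increasing arrival times, a device familiar from the analysis of random greedy algorithms (see, e.g.,~\cite{NO}).

Random insertion goes back to Karg and Thompson~\cite{KT}. In random shortest path metrics every insertion method has a constant expected ratio~\cite{BEMR}. The worst-case ratio is $\Theta(\log n)$ for the nearest neighbor rule~\cite{RSL}, and for the greedy and Clarke--Wright heuristics~\cite{BH}.

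A related problem is the online Steiner tree problem. Its competitive ratio is $\Theta(\log n)$ in general metric spaces~\cite{IW} and $\Omega(\log n/\log\log n)$ in the plane~\cite{AA}. The logarithmic lower bound does not carry over to insertion. Its requests lie on one shortest path, and on such points insertion is optimal.

\subsection{Structure of the paper}
Section~\ref{sec:model} fixes the notation. Section~\ref{sec:star} treats star metrics, and Section~\ref{sec:embed} presents the embedding. The bound for a worst-case order is proved in Section~\ref{sec:worst}, and the bound for random insertion in Section~\ref{sec:random}. Three proofs are given in Appendix~\ref{app}.

\section{The Model}\label{sec:model}
An instance is a finite set with a metric $d$. A tour is a cyclic sequence of points, and its edges are the consecutive pairs. The \emph{cost} of a point $z$ in an edge $(x,y)$ is
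$$c(z;x,y)=d(x,z)+d(z,y)-d(x,y).$$
By the triangle inequality,
\begin{equation}\label{eq:basic}
0\le c(z;x,y)\le 2d(z,x).
\end{equation}
Inserting $z$ \emph{splits} $(x,y)$ into its \emph{children} $(x,z)$ and $(z,y)$. An \emph{execution} consists of an order of the points and a choice of an edge of the current tour for each point.
\begin{itemize}
\item An execution is \emph{valid} if every point is put in a cheapest edge.
\item It is \emph{forced} if, in addition, the cheapest edge is unique from the fourth point on. The first three points involve no choice.
\end{itemize}
In intermediate steps we allow distinct points at distance zero. We use that $\opt$ is at most twice the weight of any connected graph containing the points.

\section{Hardness Result for a Worst-Case Order}

\subsection{Insertion in a Star Metric}\label{sec:star}
In a star metric $\rm S$ every point $z$ has a weight $w(z)$, and $d(x,y)=w(x)+w(y)$. Then $z$ costs $2w(z)$ in every edge, so all executions are valid. By discounting some distances we can select one of them. We use this twice. The first use removes ties.

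\begin{lemma}\label{lem:ties}
If an execution is valid for a pseudometric $d$, then it is forced for metrics arbitrarily close to $d$.
\end{lemma}
\begin{proof}
If the $i$-th point $z$ is put in $(x,y)$, let $\sigma(z,x)=\sigma(z,y)=2^i$. All other pairs have $\sigma=0$. For distinct points let $d'=2^{n+1}-\sigma$. These distances lie in $[2^n,2^{n+1}]$, so $d'$ is a metric. Let $i\ge4$. Under $d'$, the point $z$ costs at most $2^{n+1}-2^{i+1}+2^{i-1}$ in $(x,y)$. Every other edge contains at most one of $x,y$, so there $z$ costs at least $2^{n+1}-2^i$. Costs are linear in the metric. Hence the execution is forced for $d+\varepsilon d'$, for every $\varepsilon>0$.
\end{proof}

The second use plants prescribed edges in the tour.

\begin{lemma}\label{lem:plant}
Let $(X,d)$ have diameter at most $3$, let $a_1,\dots,a_{2q}\in X$, and let $N=2q+2$. We can extend the metric by $N$ outer points $h',h,g_1,\dots,g_{2q}$, each at distance $10N$ from $X$, so that the following holds.
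\begin{enumerate}
\item Inserting the outer points in this order gives the tour $h',g_1,\dots,g_{2q},h$.
\item Points of $X$ that come later are put only in the edges $(g_{2s-1},g_{2s})$ and their descendants. Their costs in these edges are the same as if each $g_t$ were $a_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi(g_t)=a_t$ and $\pi(h)=\pi(h')=a_1$, and let $\pi$ be the identity on $X$. Outer points have weight $\rho=10N$, and points of $X$ have weight $\rho=0$. The nonzero discounts are
$$\sigma(h,h')=10N,\qquad \sigma(h,g_t)=10t,\qquad \sigma(h',g_1)=\sigma(g_{2s},g_{2s+1})=10 .$$
The distance between $x\ne y$ is $\rho(x)+\rho(y)+d(\pi x,\pi y)-\sigma(x,y)$. Thus $z$ costs
$$2\rho(z)+c(\pi z;\pi x,\pi y)-\sigma(x,z)-\sigma(z,y)+\sigma(x,y)$$
in $(x,y)$, where the second term lies in $[0,6]$. This expression is nonnegative, so the triangle inequality holds.

Consider $g_t$ for $t\ge2$. Omit the term $2\rho(g_t)$, and let $\beta=\sigma(g_{t-1},g_t)$. The cost is at most $-4-\beta$ in $(g_{t-1},h)$, is positive in $(h,h')$, and is at least $-\beta$ elsewhere. This proves the first claim.

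In the resulting tour the edges $(g_{2s-1},g_{2s})$ have no discount, and all others have a discount of at least $10$. Pairs containing a point of $X$ have no discount. A point of $X$ costs $c(z;\pi x,\pi y)\le6$ in an edge without a discount, and at least $10$ in the others. This proves the second claim.
\end{proof}

\subsection{Embedding a Star into a Light Metric Space}\label{sec:embed}
Insertion is optimal in a star, since there the optimum also pays the star prices. We now keep these prices and make the optimum small. Fix an odd $q\ge3$, and let
$$\delta=\frac1{5q},\qquad \lambda=\frac{1+\delta}2\le\frac8{15}.$$
We need a few definitions.
\begin{itemize}
\item For $j\ge0$ let $P_j=\{s/q+i2^{-j}: 0\le s<q,\ 0\le i\le2^j\}\subset[0,2)$. The points with the same $s$ form a \emph{strand}. The strands are disjoint, since $q$ is odd.
\item The \emph{level} of a point is the least $j$ for which it belongs to $P_j$. There are $q2^{j-1}$ points of level $j\ge1$.
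\item A \emph{link of level $j$} is a pair $(y,y+2^{-j})$ of points of $P_j$ on one strand. A point of level $j\ge1$ is the midpoint of exactly one link, which has level $j-1$. We call it the point's \emph{own link}.
\item The star $\rm S$ has leaves $P_m\setminus P_0$, and a leaf of level $j$ has weight $w(z)=\delta\lambda^{j-1}/2$. Hence $2w({\rm S})=q((1+\delta)^m-1)$.
\end{itemize}

\begin{theorem}\label{thm:embed}
There is a metric $d$ on $\bbR$, with $d(x,y)\ge|x-y|$, that has the following properties.
\begin{enumerate}
\item For all $y$ and $j\ge0$ we have $d(y,y+2^{-j})=\lambda^j$ and $d(y,y+2^{-j}/q)\le3\lambda^j/q$. Moreover, $\mst(P_m)\le6(1+\delta)^m$.
\item A point $z$ of level $j\ge1$ costs exactly $2w(z)$ in its own link. It costs strictly more in every other link of level $j-1$ or $j$ of which it is not an endpoint. It costs at least $2w(z)$ in every pair $(y,y+1)$ with $qy\in\bbZ$.
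\item For every integer $j$, if $|x-y|\ge2^{-j}$ then $d(x,y)\ge\lambda^j$. For $j\ge-1$, if $|x-y|<2^{1-j}$ then $d(x,y)\le3\lambda^j$.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof is given in Appendix~\ref{app:embed}.
\end{proof}

\subsection{Hardness Result for a General Metric Space}\label{sec:worst}
To apply Theorem~\ref{thm:embed}, the tour must first contain the $q$ links of level $0$. Suppose that the points used for this purpose add $k$ to the optimum. To make up for them we need $(1+\delta)^m\ge k$, which takes $\Theta(q\log k)$ levels. Lemma~\ref{lem:plant} has $k$ polynomial in $q$, and gives only a bound of $\Omega(\log n/\log\log n)$.

We reduce $k$ to about $\log q$. When the tour sweeps a row of points, it leaves behind one long edge that returns to the start of the row. Many rows can share one short spanning tree, and all their long edges can then be rerouted through $P_0$ for free.

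\begin{theorem}\label{thm:worst}
For every large $n$ there are a metric space on $n$ points and an order whose execution is forced and has $\alg=\Omega(\log n/\log\log\log n)\,\opt$.
\end{theorem}
\begin{proof}
Let $B\ge13$ and $k\ge3$ be odd, and let $q=kB$. Let $m$ be the least integer with $(1+\delta)^m\ge k$.

\medskip\noindent{\bf Instance structure:}
We use the shortest path metric of a graph in which every vertex has a coordinate $\xi$.
\begin{itemize}
\item The \emph{core} consists of $P_m$ and the points $s/q-1$ and $s/q+2$, for $0\le s<q$. It is a complete graph with the lengths $d$ of Theorem~\ref{thm:embed}, and $\xi(z)=z$.
\item There is a root $u$ with $\xi(u)=-5$.
\item There are $k$ \emph{ladders}, each with rows $1,\dots,B$. Row $j$ is a path of $B^j$ edges that starts at $u$. Each of its edges has length $\ell_j=12B^{-j}$ and increases $\xi$ by $\ell_j$. Its last vertex, the \emph{tip}, has $\xi=7$. Different rows share only $u$.
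\item In each ladder, every vertex of row $j-1$ other than $u$ is joined to the vertex of row $j$ with the same coordinate. This edge is a \emph{rung} and has length $2\ell_j$.
\item Name the tips $t_0,\dots,t_{q-1}$. We join $u$ to $s/q-1$, and $s/q+2$ to $t_s$. These edges are \emph{connectors}. The length of a connector is the difference between the coordinates of its ends.
\end{itemize}

\noindent{\bf Observations:}
\begin{enumerate}
\item No edge is shorter than its change in $\xi$. Hence a walk from $x$ to $y$ has length at least $\xi(y)-\xi(x)$, plus the length of its rungs, plus twice its total movement to the left.
\item The distance between two vertices of one row is the difference between their coordinates. The same holds on the path $u,\ s/q-1,\ s/q,\ s/q+1,\ s/q+2,\ t_s$.
\item The core has diameter at most $6$ and is at distance at least $4$ from all other vertices. Hence the distances within the core are given by $d$.
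\end{enumerate}
We now describe an execution in three stages and check that it is valid.

\medskip\noindent{\bf Stage 1: the rows.}
Start with $q$ copies of $u$, which form $q$ edges of length zero. Take the ladders one after another, and in each ladder take the rows $1,\dots,B$ in order. Insert each row from left to right. Its first new vertex goes into an unused edge $(u,u')$ between two copies of $u$. Each further vertex goes into the edge that joins its predecessor to $u'$. A vertex $z$ of row $j$ then costs $2\ell_j$.

Let $(x,y)$ be any edge of the current tour, with $\xi(x)\le\xi(y)$. Its ends lie on one row, so its length is $\xi(y)-\xi(x)$. We apply Observation 1 to a shortest walk from $x$ through $z$ to $y$. If $y$ is a copy of $u$ or belongs to the current row, then the walk moves at least $\ell_j$ to the left. Otherwise, after $z$ the walk must leave the set of vertices other than $u$ in rows $j,\dots,B$ of the current ladder. There are three ways to do so:
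\begin{itemize}
\item It takes a rung to row $j-1$, which has length $2\ell_j$.
\item It reaches $u$, and so moves at least $\ell_j$ to the left.
\item It takes a connector from a tip, and so moves at least $4$ to the left.
\end{itemize}
In all cases $c(z;x,y)\ge2\ell_j$.

\medskip\noindent{\bf Stage 2: the strands.}
Every tip $t_s$ is now adjacent in the tour to a copy of $u$. Between them insert $s/q-1$, $s/q$, $s/q+1$ and $s/q+2$, arranged by coordinate. By Observation 2 these insertions are free, and therefore valid. The tour now contains all links of level $0$.

\medskip\noindent{\bf Stage 3: the star.}
For $j=1,\dots,m$, insert every point $z$ of level $j$ into its own link. It costs $2w(z)\le\delta$. Every tour edge inside the core is a link of level $j-1$ or $j$, or a pair $(y,y+1)$ with $qy\in\bbZ$. By Property 2 none of them is cheaper. The coordinate of $z$ lies in $(0,2-1/q)$, at distance at least $1/q$ from the coordinate range of every connector. So $z$ costs at least $2/q$ in a connector. Row edges have length at most $1$, so by Observation 3 it costs at least $7$ in them.

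\medskip\noindent{\bf The length of ALG:}
The final tour contains all $q2^m$ links of level $m$. Hence $\alg\ge q(1+\delta)^m$.

\medskip\noindent{\bf The length of OPT:}
A ladder is connected by its last row and its rungs. Their weight is
$$12+\sum_{j=2}^B B^{j-1}\cdot2\ell_j\le36 .$$
By Property 1, the multiples of $1/q$ in the core are connected with weight at most $12$, and $P_m$ with weight at most $6(1+\delta)^m$. One connector of length $4$ joins the core to $u$. Therefore
$$\opt\le2\big(36k+16+6(1+\delta)^m\big)\le116(1+\delta)^m .$$

The ratio is at least $q/116$. The number of points is $n=O(kB^B+q2^m)$, and $m=O(q\log k)$. Choose $k=\Theta(\log B)$. Then
$$\log n=O(B\log B+q\log k)=O(q\log\log q).$$
For a given $n$ we take the largest $B$ that fits, and append copies of existing points at no cost. This gives $q=\Omega(\log n/\log\log\log n)$. Finally, Lemma~\ref{lem:ties} turns the instance into a metric in which the execution is forced.
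\end{proof}

\section{Hardness Result for Random Insertion}\label{sec:random}
We now replace each point by many copies, so that the first copies tend to arrive level by level. The number of copies drops by a factor $K$ from each level to the next. For all points to arrive in order, $K$ would have to be exponential in $m$. Then $\log n$ would be of order $m^2$, and the ratio would be below $\sqrt{\log n}$.

We take $K$ polynomial in $q$ instead. Many points then arrive too early, and they may be put in edges other than their own links. This can spread in two ways:
\begin{itemize}
\item A misplaced point destroys a link. The midpoint of this link is then misplaced as well.
\item A misplaced point creates edges that are not links. These edges may attract other points.
\end{itemize}
Both effects travel along sequences of nearby points with increasing arrival times. In a random order such sequences are short, so the damage stays local.

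\begin{theorem}\label{thm:random}
For every large $n$ there is a metric space on $n$ points in which random insertion, with any rule for ties, has $E(\alg)=\Omega(\log n/(\log\log n)^2)\,\opt$.
\end{theorem}

\subsection{The instance}
Let $q\ge3$ be odd and let $N=2q+2$. Let $m$ be the least integer with $(1+\delta)^m\ge N^2$. Then $20q\le m=O(q\log q)$. Apply Lemma~\ref{lem:plant} to $X=P_m$, where the pairs $(a_{2s-1},a_{2s})$ are the links of level $0$. The diameter of $P_m$ is at most $3$ by Property 3.

The \emph{base points} are the $N$ outer points and the points of $P_m\setminus P_0$. Let $K\ge2q$ be an integer, to be fixed below.
\begin{itemize}
\item A point of level $i\ge1$ has $K^{m-i}$ copies.
\item The $i$-th outer point has $K^m(100N)^{N+1-i}$ copies.
\end{itemize}
Two copies of the same base point are at distance $\varepsilon$. Copies of different base points are at the distance of their base points plus $2\varepsilon$. Here $\varepsilon>0$ is as small as we wish.

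\medskip\noindent{\bf Observations:}
\begin{enumerate}
\item A repeated copy costs $\varepsilon$ next to another copy of its base point, and at least $2\varepsilon$ elsewhere. By~(\ref{eq:basic}), once the tour has two base points, a first copy is never put between two copies of one base point. In all other edges it costs $2\varepsilon$ more than its base point does. Hence the copies of each base point stay consecutive, and the first copies define a valid execution on the base points. It suffices to study this execution.
\item We generate the random order by giving the copies independent exponential arrival times of rate $K^{-m}$. The base points then arrive at independent exponential times. The rate is $K^{-i}$ for a point of level $i$, and $(100N)^{N+1-i}$ for the $i$-th outer point.
\end{enumerate}

\subsection{Analysis}
Let $\tau_0=0$ and $\tau_j=2mK^j$ for $1\le j\le m$. \emph{Phase $j$} is the time interval $(\tau_{j-1},\tau_j]$. We use three events.
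\begin{itemize}
\item $E_1$: the outer points arrive in their order and before all other points. The total rate of the other points is at most $\sum_{i\ge1}q2^{i-1}K^{-i}\le1$. So the rate of each outer point is at least $50N$ times the total rate of the points that should follow it. Hence $\Pr[E_1]\ge0.98$.
\item $E_2$: for each $j\ge1$, all points of level $j$ arrive by time $\tau_j$. We have $\Pr[E_2]\ge1-q2^me^{-2m}\ge0.99$.
\item $E_3$: the event described in the next lemma.
\end{itemize}

\begin{lemma}\label{lem:chains}
There is a number $R$, independent of $K$ and with $24\le R=O(qm)$, for which the following holds with probability at least $0.99$. For every $1\le j\le m$, and all distinct points $z_0,\dots,z_t$ of level at least $j$ that arrive in this order by time $\tau_j$,
$$\sum_{i=1}^t\big(12\lambda^j-d(z_{i-1},z_i)\big)\le R\lambda^j .$$
\end{lemma}
\begin{proof}
The proof is given in Appendix~\ref{app:chains}.
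\end{proof}

Call $p\in P_m$ \emph{safe} if, for every $1\le j\le m$, no point of level greater than $j$ within distance $12R\lambda^j$ of $p$ arrives by time $\tau_j$.

\begin{lemma}\label{lem:local}
Suppose that $E_1,E_2,E_3$ occur and that $p$ is safe. Then the final tour contains every link of level $m$ with endpoint $p$, where each $g_t$ is identified with $a_t$.
\end{lemma}
\begin{proof}
The proof is given in Appendix~\ref{app:local}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:random}.}
The points of $P_i$ are multiples of $2^{-i}/q$. So Property 3 gives, for every $p$, every $i\ge j$ and every integer $r\ge0$,
\begin{equation}\label{eq:count}
\big|\{z\in P_i: d(p,z)<\lambda^{j-r}\}\big|\le q2^{i-j+r+1}.
\end{equation}
Take the least $r$ with $\lambda^{-r}>12R$. Since $\lambda^{-2}>2$, we have $2^r=O(R^2)$. A point of level $i$ arrives by time $\tau_j$ with probability at most $2mK^{j-i}$. Hence a given $p$ is unsafe with probability at most
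$$\sum_{j=1}^m\sum_{i>j}q2^{i-j+r+1}\cdot2mK^{j-i}=O(qm^2R^2/K).$$
We fix $K=q^{O(1)}$ so that this is at most $0.1$.

\medskip\noindent{\bf The length of ALG:}
By Lemma~\ref{lem:local}, each link of level $m$ is in the final tour with probability at least $1/2$. Replacing $g_t$ by $a_t$ only shortens such an edge. Hence $E(\alg)\ge q(1+\delta)^m/2$.

\medskip\noindent{\bf The length of OPT:}
We attach the outer points to an MST of $P_m$. For small $\varepsilon$ this gives
$$\opt\le2\big(6(1+\delta)^m+10N^2\big)+2\varepsilon n\le33(1+\delta)^m .$$

The ratio is at least $q/66$, and
$$\log n=O(m\log K+N\log N)=O(q\log^2q).$$
For a given $n$ we take the largest odd $q$ that fits, and add copies of the first outer point. This can only make $E_1$ more likely. We obtain $q=\Omega(\log n/(\log\log n)^2)$, as required.\hfill\rule{2mm}{2mm}

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:embed}}\label{app:embed}
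We allow a jump of size $2^{-j}$, in either direction, at the price $\lambda^j$. Longer jumps are slightly cheaper per unit of progress. For $x\in\bbR$ let
$$\|x\|=\inf\Big\{\sum_{j\in\bbZ}|n_j|\lambda^j\ :\ x=\sum_{j\in\bbZ}n_j2^{-j},\ n_j\in\bbZ\Big\},$$
where $n_j=0$ for all sufficiently negative $j$. This function is symmetric and subadditive, and $\|x/2\|=\lambda\|x\|$. We define
$$d(x,y)=\max\{\|x-y\|,|x-y|\},$$
which is a metric.

A jump with $j\le0$ has price at least $1$, and a jump with $j>0$ has price at least its size. Hence
\begin{equation}\label{eq:low}
\|x\|\ge\min\{1,|x|\}.
\end{equation}
The binary expansion of $x$ gives
\begin{equation}\label{eq:up}
|x|<2^{1-j}\quad\Longrightarrow\quad\|x\|\le\frac{\lambda^j}{1-\lambda}\le\frac{15}7\lambda^j .
\end{equation}

\noindent{\bf Property 3:}
The first claim is (\ref{eq:low}) after scaling. The second follows from (\ref{eq:up}), since $2^{1-j}\le3\lambda^j$ for $j\ge-1$.

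\medskip\noindent{\bf Property 1:}
By (\ref{eq:low}) we have $\|1\|=1$, so $\|2^{-j}\|=\lambda^j$. Choose $i$ with $2^{-i}\le1/q<2^{1-i}$. Then $i\le q$, and (\ref{eq:up}) gives
$$\|1/q\|\le\frac{15}7\cdot\frac{(1+\delta)^i}q\le\frac{15e^{1/5}}{7q}\le\frac3q .$$
Scaling gives the second claim. The set $P_m$ lies on the path through the multiples of $2^{-m}/q$ in $[0,2]$. This path has length at most $2q2^m\cdot3\lambda^m/q=6(1+\delta)^m$.

\medskip
For Property 2 we study the function $f(x)=\|x\|+\|1-x\|-1$. It is nonnegative, and $f(x)=f(1-x)$ and $f(1/2)=\delta$. By (\ref{eq:low}),
\begin{equation}\label{eq:out}
f(x)\ge\|x\|\qquad\text{for }x<0 .
\end{equation}

\begin{lemma}\label{lem:rec}
If $0<x<1/2$, then $f(x)\ge\min\{2\|x\|,\ \delta+\lambda f(2x)\}$.
\end{lemma}
\begin{proof}
The infimum that defines $\|1-x\|$ is attained. Indeed, in representations of price at most $W$, each $n_j$ is bounded, it vanishes when $\lambda^j>W$, and $\sum_{j>J}|n_j|2^{-j}\le W(2\lambda)^{-J}$. So a minimizing sequence has a subsequence that converges coordinatewise to an optimal representation.

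In an optimal representation $|n_j|\le1$, because two equal jumps cost more than one jump of twice the size. Also, $n_j$ and $n_{j+1}$ do not have opposite signs, because $2^{-j}-2^{-j-1}$ can be replaced by $2^{-j-1}$. Hence, if the largest jump has size $2^{-j}$, then the sum has the sign of this jump, and its absolute value lies in $[2^{-j-1},2^{1-j}]$.

Since $1/2<1-x<1$, the largest jump is $+1$ or $+1/2$. In the first case $\|1-x\|\ge1+\|x\|$, so $f(x)\ge2\|x\|$. In the second case
$$f(x)\ge\|x\|+\|1/2-x\|+\lambda-1=\lambda(1+f(2x))+\lambda-1=\delta+\lambda f(2x).$$
\end{proof}

Let $\kappa=\delta/(1-\lambda)=2/(5q-1)$. Note that $\kappa<1/(2q)$ and $\kappa\lambda>\delta$.

\begin{lemma}\label{lem:kappa}
If $2qx\in\bbZ$ and $x\notin\{0,1/2,1\}$, then $f(x)\ge\kappa$.
\end{lemma}
\begin{proof}
For $x\notin[0,1]$ this follows from (\ref{eq:low}), (\ref{eq:out}) and symmetry. Let $Y$ be the finite set of the remaining values, and let $x$ minimize $f$ on $Y$. By symmetry we may assume that $x<1/2$. Since $q$ is odd, $2x\ne1/2$, so $2x\in Y$ and $f(2x)\ge f(x)$. By Lemma~\ref{lem:rec}, either $f(x)\ge2\|x\|\ge1/q$, or $f(x)\ge\delta+\lambda f(x)$. Both imply $f(x)\ge\kappa$.
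\end{proof}

\noindent{\bf Property 2:}
Let $z$ have level $j\ge1$. In its own link it costs $2\lambda^j-\lambda^{j-1}=\delta\lambda^{j-1}=2w(z)$. For every $i\ge0$,
$$c(z;y,y+2^{-i})\ge\lambda^if(x),\qquad\text{where }x=2^i(z-y).$$
Consider another link, of level $i\in\{j-1,j\}$, of which $z$ is not an endpoint. Then $2qx\in\bbZ$ and $x\notin\{0,1/2,1\}$. By Lemma~\ref{lem:kappa} the cost is at least $\kappa\lambda^j>\delta\lambda^{j-1}$.

Finally, consider a pair $(y,y+1)$ with $qy\in\bbZ$. Since $q$ is odd, $qz\notin\bbZ$. So both $x=z-y$ and $1-x$ are nonzero multiples of $2^{-j}/q$. By symmetry assume that $x\le1/2$. Lemma~\ref{lem:rec}, inequality (\ref{eq:out}) and $f(1/2)=\delta$ give $f(x)\ge\min\{\|x\|,\delta\}$. By (\ref{eq:low}) we have $\|x\|=\lambda^j\|2^jx\|\ge\lambda^j/q$. Hence $f(x)\ge\delta\lambda^{j-1}$, which completes the proof.

\subsection{Proof of Lemma~\ref{lem:chains}}\label{app:chains}
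Fix $j$. For a point $z$ of level $i\ge j$ let $\nu(z)=2mK^{j-i}$, which is its rate times $\tau_j$. The density of an exponential time is at most its rate. Hence distinct points $z_0,\dots,z_t$ arrive in this order by time $\tau_j$ with probability at most $\prod_i\nu(z_i)/(t+1)!$.

Fix a point $y$. Group the points $z$ by their level and by the least $r\ge0$ with $d(y,z)<\lambda^{j-r}$. By (\ref{eq:count}),
$$\sum_z\nu(z)e^{-d(y,z)/\lambda^j}\le\sum_{i\ge j}2mK^{j-i}\,q2^{i-j+1}\Big(1+\sum_{r\ge1}2^re^{-\lambda^{1-r}}\Big)\le Cqm .$$
Here $C$ is an absolute constant, because $K\ge6$ and $1/\lambda\ge15/8$.

Let $Z_j$ be the sum of $\exp\big(\sum_{i=1}^t(12-d(z_{i-1},z_i)/\lambda^j)\big)$ over all the sequences considered in the lemma. We sum over $z_t,z_{t-1},\dots,z_1$ in turn, and then use $\sum_z\nu(z)\le2mq2^m$ for $z_0$. This gives
$$E(Z_j)\le2mq2^m\sum_{t\ge0}\frac{(e^{12}Cqm)^t}{t!}=e^{O(qm)} .$$
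By Markov's inequality there is an $R=O(qm)$, which we may take to be at least $24$, such that $\sum_{j=1}^mZ_j\le e^R$ with probability at least $0.99$. In this case every single term is at most $e^R$, as claimed.

\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}
By $E_1$ and Lemma~\ref{lem:plant}, we may identify $g_t$ with $a_t$ and ignore the discounted edges. The execution then starts from the $q$ links of level $0$, and all costs are computed in the metric $d$. We measure how far an edge is from $p$ by
$$\chi(x,y)=d(p,x)+d(p,y)-2d(x,y).$$
We prove the following statement by induction on $j$.
\begin{quote}
$(I_j)$ After phase $j$, the tour edges with $\chi<15R\lambda^j$ are exactly the links of level $j$ with $\chi<15R\lambda^j$.
\end{quote}
The initial links satisfy $(I_0)$. A link with endpoint $p$ has $\chi<0$, so $(I_m)$ implies the lemma.

Assume $(I_{j-1})$, and let $U=R\lambda^j$. The threshold in $(I_{j-1})$ is $15U/\lambda\ge25U$. Call an edge \emph{regular} if it is a link of level $j-1$ or $j$, and \emph{irregular} otherwise. By $E_2$, all points that arrive in phase $j$ have level at least $j$. Call such a point an \emph{orphan} if its level exceeds $j$, or if its own link is not in the tour when it arrives.

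\medskip\noindent{\bf Observations:}
\begin{enumerate}
\item By Property 2, a point that is not an orphan is put in its own link or in an irregular edge.
\item Every insertion in phase $j$ costs at most $6\lambda^j$. Indeed, by Property 3 the new point is within distance $3\lambda^j$ of a point of $P_{j-1}$. By $E_2$ the latter is already an endpoint of an edge, so (\ref{eq:basic}) applies.
\item Let $(x,y)$ be regular. Let $z$ be its midpoint, one of its endpoints, or a point inserted into it in phase $j$. Then $d(x,y)\le2\lambda^j$ and $d(z,x)+d(z,y)\le8\lambda^j$. Hence
$$|\chi(x,y)-2d(p,z)|\le12\lambda^j\le U/2 .$$
\end{enumerate}

\noindent{\bf Orphans are far from $p$.}
Let $z$ be an orphan of level $j$ whose own link was in the tour when the phase began. This link was split by an earlier point $z'$ of the phase. By Observation 1, $z'$ is an orphan. By Observation 3, $z'$ is within $4\lambda^j$ of an endpoint of the link, so $d(z,z')\le5\lambda^j$.

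Repeating this step, we see that every orphan $z$ ends a sequence of orphans $z_0,\dots,z_t=z$ with increasing arrival times and steps of length at most $5\lambda^j$. There are two options for $z_0$:
\begin{itemize}
\item Its level exceeds $j$. Then $d(p,z_0)\ge12U$, since $p$ is safe.
\item It has level $j$, and its own link was missing when the phase began. By $(I_{j-1})$ this link has $\chi\ge25U$. By Observation 3, again $d(p,z_0)\ge12U$.
\end{itemize}
Event $E_3$ gives $7t\le R$, so $d(z_0,z)\le U$. Thus every orphan has $d(p,z)\ge11U$. By Observation 3, every regular edge that is split by an orphan has $\chi\ge21U$.

\medskip\noindent{\bf Irregular edges are far from $p$.}
Suppose that $z$ is put in $(x,y)$ at cost $c\le6\lambda^j$. Then $d(x,z)=d(x,y)+c-d(y,z)$ and $d(p,z)\ge d(p,y)-d(y,z)$. Hence
\begin{equation}\label{eq:step}
\chi(x,z)\ge\chi(x,y)-\big(12\lambda^j-d(y,z)\big).
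\end{equation}
Consider a sequence of edges in phase $j$, each a child of the previous one. Orient them along the tour, so that each step replaces either the head or the tail. The new heads have increasing arrival times. By (\ref{eq:step}) and $E_3$, the steps that replace the head decrease $\chi$ by at most $(12+R)\lambda^j$ in total, where the term $12$ covers the first of them. The same holds for the tails. So $\chi$ decreases by at most $3U$ along the whole sequence.

By Observation 1, every irregular edge can be traced back in this way to one of two origins. The first is an edge that was irregular when the phase began, which has $\chi\ge25U$ by $(I_{j-1})$. The second is a regular edge that was split by an orphan, which has $\chi\ge21U$. Therefore, throughout the phase every irregular edge has $\chi\ge18U$.

\medskip\noindent{\bf Links near $p$ are split correctly.}
Let $e$ be a link of level $j-1$ with $\chi(e)<16U$, and let $z$ be its midpoint. By Observation 3, $2d(p,z)<16.5U$. Since $p$ is safe, $z$ did not arrive in an earlier phase. By $E_2$ it arrives in phase $j$, and it is too close to $p$ to be an orphan. In an irregular edge $(x,y)$ it costs
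$$c(z;x,y)\ge\chi(x,y)-2d(p,z)>U>2w(z).$$
So $z$ is put in $e$. By Observation 3 both children of $e$ have $\chi<17U$. Only an orphan could split them in this phase, and no orphan splits a regular edge with such a value of $\chi$. Hence they are in the tour when the phase ends.

We can now prove $(I_j)$. By Observation 3, a link of level $j$ with $\chi<15U$ is a half of a link of level $j-1$ with $\chi<16U$. So it is in the tour after phase $j$. Conversely, a tour edge with $\chi<15U$ after phase $j$ is regular. It is not a link of level $j-1$, since all such links with $\chi<16U$ have been split. Hence it is a link of level $j$. This proves $(I_j)$ and the lemma.

\end{document}
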